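\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\AI}{\mathrm{AI}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Exact Area Distribution of Elastic Brownian Motion\\ for Arbitrary Boundary Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the area densities of the elastic Brownian excursion and meander for
every real value of the Robin parameter, attractive walls included. They are
absolutely convergent series over the zeros of $\Ai'$ with explicit
coefficients. We also find the density of the area of the reflected Brownian
bridge at fixed local time. Both tails are calculated with their prefactors.
The right tail is uniform in the boundary parameter, from the absorbing wall to
a critical attractive wall. The exact density extends to any number of
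non-crossing walkers and to an arbitrary point defect on the line.
\vspace{5mm}

\noindent PACS number(s): 02.50.-r, 03.65.Db, 05.40.Jc
\end{abstract}

\section{Introduction}

In this paper we determine the distribution of the area under a Brownian path
near an elastic wall of arbitrary strength. The problem was posed by Rajabpour
\cite{Raj}, who expressed the Laplace transform through the levels of a quantum
particle in a linear potential with a Robin boundary condition. He inverted it
for the Dirichlet and Neumann walls, and to first order near the Dirichlet
wall. The generic case was left open because the levels depend on the Laplace
variable through a transcendental equation.

The two extreme walls have a long history. The Laplace transforms go back to
Kac \cite{Kac}, Darling \cite{Darling} and Louchard \cite{Louchard}, and
Tak\'acs \cite{Takacs} obtained densities as series over Airy zeros; see also
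\cite{PW,MC} and the survey \cite{Janson}. The right tails were found by
Tolmatz \cite{Tolmatz} for the reflecting wall and by Janson and Louchard
\cite{JL} for the absorbing wall. P\'erez Castillo and Boyer \cite{PB} treated
$N$ non-crossing paths, again for these two walls. The closest work on the
intermediate case concerns the reflected bridge at fixed local time. Knight
\cite{Knight} calculated the moments of its area, and Chassaing and Louchard
\cite{CL} gave the Laplace transform, a recursion for the moments and the
small-area asymptotics of the density. To our knowledge no convergent formula
was available for this density or for the elastic ones.

Our method rests on the fact that a density can be recovered from a Bromwich
line placed arbitrarily far to the right. Far enough out, all the Robin levels
lie within one common disc of convergence around the Neumann levels, whatever
the strength of the wall. Strong-field expansions of these levels are known
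\cite{Olendski}, and termwise inversion was used in \cite{Takacs} and, for
Brownian motion with drift, in \cite{XZ}. The bounds uniform in the level
proved here turn the expansion into an exact solution. The main results are the
densities (\ref{QE}) and (\ref{QM}), the density at fixed local time (\ref{q}),
and the uniform right tails (\ref{rightE}) and (\ref{rightM}).

The plan is as follows. Section 2 defines the process and analyses the levels.
Section 3 contains the densities, their tails and some applications. Section 4
treats the line with a point defect, and the last section discusses the results
and their limits.

\section{Elastic Brownian motion and its quantum levels}

Let $X_t=W_t+L_t$ be reflected Brownian motion, where $W$ is a standard
Brownian motion and $L$ is the local time at the origin. The elastic wall gives
a path the weight $e^{-hL_T}$. By the Feynman--Kac formula,
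\begin{equation}
K_\lambda(x,y;T)\,dy=\Big\langle e^{-hL_T-\lambda\int_0^TX_tdt};\,X_T\in dy\Big\rangle_x
\end{equation}
is the kernel of $e^{-TH}$, where
\begin{equation}
H=-\frac12\frac{d^2}{dx^2}+\lambda x,\qquad \psi'(0)=h\psi(0).
\end{equation}
The parameter of \cite{Raj} is $\eta=-2\pi/h$. Thus $h=0$ is the Neumann wall
and $h\to+\infty$ is the Dirichlet wall. We also allow $h<0$, the attractive
case excluded in \cite{Raj}.

Brownian scaling gives $P_h(A,T)=T^{-3/2}P_{h\sqrt T}(AT^{-3/2},1)$ for the
density of the area $A=\int_0^TX_tdt$, so we put $T=1$. The excursion ($E$)
starts and ends at the origin, and the meander ($M$) has a free end. Their
densities are $P_h=Q_h/Z_h$, where the Laplace transforms of $Q_h$ in $A$ are
\begin{equation}
\widehat Q^E_h(\lambda)=K_\lambda(0,0;1),\qquad
\widehat Q^M_h(\lambda)=\int_0^\infty K_\lambda(0,y;1)\,dy .
\end{equation}
The joint density of $(L_1,X_1)$ is
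$\sqrt{2/\pi}\,(\ell+y)e^{-(\ell+y)^2/2}$, which gives
\begin{equation}
Z^M_h=e^{h^2/2}\,\mathrm{erfc}(h/\sqrt2),\qquad Z^E_h=\sqrt{2/\pi}-hZ^M_h .
\end{equation}

Throughout we use principal branches and the notation
\begin{equation}
\mu=(2\lambda)^{1/3},\qquad g=\frac h\mu,\qquad
w(z)=\frac{\Ai'(z)}{\Ai(z)},\qquad \AI(z)=\int_z^\infty\Ai(t)\,dt .
\end{equation}
The zeros of $\Ai$ are $-a_k$ and those of $\Ai'$ are $-\alpha_k$, with
$k\ge1$. Both sequences grow like $k^{2/3}$, and $\alpha_1=1.0187\ldots>1$.
The letter $C$ denotes constants that may change from line to line.

For $\lambda>0$ the eigenfunctions are $\Ai(z+\mu x)$, with energy $-\mu^2z/2$,
and the boundary condition reads $w(z)=g$. We have $w'=z-w^2$ and
$\int_z^\infty\Ai^2=\Ai'(z)^2-z\Ai(z)^2$. Hence $w$ decreases from $+\infty$ to
$-\infty$ on each component of the real line cut at the points $-a_k$. Each
component contains exactly one root $z_k(g)$, and $z_k(0)=-\alpha_k$. The same
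integral normalizes the eigenfunctions:
\begin{equation}\label{norm}
\psi_k(0)^2=\frac{\mu}{g^2-z_k},\qquad
\psi_k(0)\int_0^\infty\psi_k\,dx=\frac{B_k}{g^2-z_k},\qquad
B_k=\frac{\AI(z_k)}{\Ai(z_k)} .
\end{equation}

Put $\zeta_k(g)=z_k(g)+\alpha_k$. Differentiating $w(z_k)=g$ replaces the
transcendental equation by
\begin{equation}\label{ode}
\zeta_k'=-\frac1{\alpha_k+g^2-\zeta_k},\qquad \zeta_k(0)=0 .
\end{equation}
For complex $|g|\le1/5$ and $|\zeta|\le2/5$, the denominator has modulus at
least $\alpha_k-0.44>\alpha_k/2$. Picard's theorem therefore shows that every
$\zeta_k$ is analytic in the \emph{same} disc $|g|<1/5$, where
\begin{equation}\label{zbound}
|\zeta_k'(g)|\le\frac2{\alpha_k},\qquad |\zeta_k(g)|\le\frac{2|g|}{\alpha_k}.
\end{equation}
The identity $\Ai'(z_k)=g\Ai(z_k)$ persists in this disc by analytic
continuation. In particular $\Ai(z_k)$ does not vanish there.

Dropping the index $k$ and writing $\zeta=\sum_{n\ge1}\zeta^{(n)}g^n$ with
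$\zeta^{(0)}=0$, equation (\ref{ode}) becomes $\zeta^{(1)}=-1/\alpha$ and
\begin{equation}\label{rec}
\alpha\,\zeta^{(n+1)}=\frac12\sum_{i=1}^n\zeta^{(i)}\zeta^{(n+1-i)}
-\frac{n-1}{n+1}\,\zeta^{(n-1)},\qquad n\ge1 .
\end{equation}
The coefficients are polynomials in $1/\alpha$:
\begin{equation}\label{zser}
\zeta=-\frac g\alpha+\frac{g^2}{2\alpha^3}
+\Big(\frac1{3\alpha^2}-\frac1{2\alpha^5}\Big)g^3+\cdots .
\end{equation}
Since $g^2-z_k=-1/\zeta_k'$, the eigenfunction expansions take the form
\begin{equation}\label{spec}
\widehat Q^E_h=-\mu\sum_k\zeta_k'\,e^{\mu^2(\zeta_k-\alpha_k)/2},\qquad
\widehat Q^M_h=-\sum_k\zeta_k'B_k\,e^{\mu^2(\zeta_k-\alpha_k)/2}.
\end{equation}
The termwise integration in the second formula is legitimate because
$\int|\psi_k|$ grows at most polynomially in $k$.

\section{Area of the elastic Brownian motion for arbitrary $h$}

\subsection{The area under the elastic excursion}

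For integer $\nu$ and $\beta>0$ define
\begin{align}
F_\nu(A,\beta)&=\frac1{2\pi i}\int_{\lambda_0-i\infty}^{\lambda_0+i\infty}
e^{\lambda A}\mu^\nu e^{-\beta\mu^2/2}\,d\lambda\nonumber\\
&=\frac{2^{\nu/3}}{A^{1+\nu/3}}\,
\phi\Big(-\frac23,-\frac\nu3;-\frac{\beta}{2^{1/3}A^{2/3}}\Big),\label{F}
\end{align}
where $\lambda_0>0$ is arbitrary and
$\phi(a,b;x)=\sum_{m\ge0}x^m/(m!\,\Gamma(am+b))$ is the Wright function. The
second line follows by bending the line into a Hankel contour and expanding the
last exponential. For $\nu\ge-2$ only Airy functions are needed. Taking $\mu$
as the integration variable and completing the cube gives
\begin{equation}\label{FAiry}
F_\nu=\Big(\frac9{4A}\Big)^{1/3}\partial_y^{\nu+2}
\Big[e^{-\frac{\beta^3}{27A^2}+\frac{\beta y}{3A}}
\Ai\Big(\Big(\frac2{3A}\Big)^{1/3}\Big(\frac{\beta^2}{6A}-y\Big)\Big)\Big]_{y=0}.
\end{equation}

We carry out the inversion in a form that will be used three times. Suppose
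that a finite measure $Q$ on $[0,\infty)$ satisfies, for all large real
$\lambda$,
\begin{equation}\label{gen}
\widehat Q(\lambda)=\mu^p\sum_kR_k(g)\,e^{\mu^2(\xi_k(g)-\beta_k)/2},\qquad p\ge0 .
\end{equation}
Suppose also that $R_k$ and $\xi_k$ are analytic in $|g|<1/5$, with
\begin{equation}\label{hyp}
\beta_k\ge1,\qquad |\xi_k(g)|\le2\beta_k|g|,\qquad |R_k(g)|\le\Lambda_k,\qquad
\sum_k\Lambda_ke^{-\beta_k/16}<\infty .
\end{equation}
Let $R_{knj}=[g^n]\,R_k\xi_k^j/j!$, where $[g^n]$ extracts a coefficient. This
vanishes for $n<j$, and Cauchy's estimate applied to $R_k(\xi_k/g)^j$ gives
\begin{equation}
|R_{knj}|\le\Lambda_k\frac{(2\beta_k)^j}{j!}\,5^{n-j}.
\end{equation}
Choose $\mu_0\ge\max(1,10|h|)$ and consider the half plane
$\re\lambda\ge\mu_0^3/2$. There $|g|\le1/10$ and $|\arg\mu|<\pi/6$, so
$\re\mu^2\ge|\mu|^2/2$. Summing first over $n$ and then over $j$, we get
\begin{align}
\sum_{k,n,j}\Big|R_{knj}\,h^n2^{-j}\mu^{p+2j-n}e^{-\beta_k\mu^2/2}\Big|
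&\le2|\mu|^p\sum_k\Lambda_ke^{\beta_k|h||\mu|-\beta_k|\mu|^2/4}\nonumber\\
&\le2|\mu|^p\sum_k\Lambda_ke^{-\beta_k|\mu|^2/8}
\le C|\mu|^pe^{-|\mu|^2/16}.\label{major}
\end{align}
The triple series is thus analytic in the half plane. It agrees with
$\widehat Q$ for large real $\lambda$, and hence everywhere in the half plane.
The bound (\ref{major}) is integrable on the line $\re\lambda=\mu_0^3/2$. By
Fourier inversion $Q$ has a continuous density, and by Fubini's theorem
\begin{equation}\label{inv}
Q(A)=\sum_k\sum_{n=0}^\infty\sum_{j=0}^n
\frac{h^n}{2^j}\,R_{knj}\,F_{p+2j-n}(A,\beta_k),
\end{equation}
with absolute convergence. The abscissa has dropped out, so (\ref{inv}) holds
for every real $h$ and every $A>0$.

The same estimate controls the truncation error. Apply (\ref{major}) with
$\mu_0/10$ in place of $|h|$. The terms with $n\ge n_0$ then contribute at most
$Ce^{A\mu_0^3/2}(10|h|/\mu_0)^{n_0}$. The choice $\mu_0^3=n_0/A$ bounds this by
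\begin{equation}\label{err}
C\big(17\,|h|\,(A/n_0)^{1/3}\big)^{n_0},\qquad n_0\ge A\max(1,10^3|h|^3),
\end{equation}
where $C$ does not depend on $A$, $h$ or $n_0$.

For the excursion take $p=1$, $\beta_k=\alpha_k$, $\xi_k=\zeta_k$ and
$R_k=-\zeta_k'$. The conditions (\ref{hyp}) follow from (\ref{zbound}). We
conclude that for all real $h$ and all $A>0$
\begin{equation}\label{QE}
\boxed{\;P^E_h(A)=\frac1{Z^E_h}\sum_{k=1}^\infty\sum_{n=0}^\infty\sum_{j=0}^n
\frac{h^n}{2^j}\,c_{nj}(\alpha_k)\,F_{1+2j-n}(A,\alpha_k),\;}
\end{equation}
where $c_{nj}=-[g^n]\,\zeta'\zeta^j/j!$ are polynomials in $1/\alpha$ with
rational coefficients, generated by (\ref{rec}). The first terms are
\begin{multline}
Q^E_h(A)=\sum_k\Big\{\frac{F_1}{\alpha_k}
-h\Big(\frac{F_0}{\alpha_k^3}+\frac{F_2}{2\alpha_k^2}\Big)\\
+h^2\Big[\Big(\frac3{2\alpha_k^5}-\frac1{\alpha_k^2}\Big)F_{-1}
+\frac{3F_1}{4\alpha_k^4}+\frac{F_3}{8\alpha_k^3}\Big]+\cdots\Big\},
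\end{multline}
with $F_\nu=F_\nu(A,\alpha_k)$. At $h=0$ this is the known density of the area
of the reflected bridge \cite{Janson}.

\subsection{The area under the elastic meander}

The meander needs in addition the amplitude $B_k$ of (\ref{norm}). From
$(\AI/\Ai)'=-1-w\,\AI/\Ai$ we obtain the linear equation
\begin{equation}\label{Bode}
B_k'=-(1+gB_k)\,\zeta_k',\qquad
B_k(0)=b_k:=\frac{\AI(-\alpha_k)}{\Ai(-\alpha_k)} .
\end{equation}
By (\ref{zbound}) and Gronwall's inequality, $|B_k|\le C(1+|b_k|)$ in
$|g|<1/5$. The Airy asymptotics \cite[Ch.~9]{DLMF} give
$b_k=O(\alpha_k^{1/4})$. Thus (\ref{hyp}) holds with $p=0$ and
$R_k=-\zeta_k'B_k$, and for all real $h$ and all $A>0$
\begin{equation}\label{QM}
\boxed{\;P^M_h(A)=\frac1{Z^M_h}\sum_{k=1}^\infty\sum_{n=0}^\infty\sum_{j=0}^n
\frac{h^n}{2^j}\,m_{nj}(\alpha_k,b_k)\,F_{2j-n}(A,\alpha_k).\;}
\end{equation}
The coefficients $m_{nj}=-[g^n]\,\zeta'B\zeta^j/j!$ are generated by
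(\ref{rec}) and (\ref{Bode}). They are polynomial in $1/\alpha$ and affine in
$b$. For example,
\begin{equation}
m_{00}=\frac b\alpha,\qquad m_{10}=\frac1{\alpha^2}-\frac b{\alpha^3},\qquad
m_{11}=-\frac b{\alpha^2}.
\end{equation}
The error bound (\ref{err}) applies to both $Q^E_h$ and $Q^M_h$.

\subsection{The area at fixed local time}

Let $P(A|\ell)$ be the density of the area of the reflected bridge conditioned
on $L_1=\ell>0$. We write
\begin{equation}
q(A,\ell)=\sqrt{2/\pi}\;\ell e^{-\ell^2/2}P(A|\ell),\qquad
Q^E_h(A)=\int_0^\infty e^{-h\ell}q(A,\ell)\,d\ell .
\end{equation}
The resolvent $(H+s)^{-1}$ at the origin equals $2/(h-\mu w(z))$, with
$z=2s/\mu^2$. Inverting in $h$ gives the known transform $2e^{\ell\mu w(z)}$,
cf.\ \cite{PW,CL}. Since $w\sim-\sqrt z$, this is integrable on vertical lines.
Inverting in $s$, and taking the version continuous in $\ell$, we have for
$\lambda>0$
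\begin{equation}\label{qhat}
\widehat q(\lambda,\ell)=\frac{\mu^2}{2\pi i}\int_{1-i\infty}^{1+i\infty}
e^{\mu^2z/2+\ell\mu w(z)}\,dz .
\end{equation}

We use the standard asymptotic expansions of $\Ai$ and $\Ai'$
\cite[\S9.7]{DLMF}. For a small fixed $\varepsilon\le1/8$, they show that the
discs $|z+a_k|<r_k:=\varepsilon a_k^{-1/2}$ are disjoint, that they avoid the
circles $|z|=\alpha_m$, and that $|w(z)|\le C(1+|z|)^{1/2}$ outside them. Close
the contour in (\ref{qhat}) to the left along these circles. The part
$|\arg z|\le2\pi/3$ of an arc is negligible because $w\sim-\sqrt z$ there. The
rest is negligible because of the factor $e^{\mu^2z/2}$.

The residues at the essential singularities $-a_k$ give
\begin{equation}\label{qres}
\widehat q(\lambda,\ell)=\sum_k\sum_{n\ge1}\sum_{j=0}^{n-1}
\frac{\ell^n}{n!\,2^j}\,d_{nj}(a_k)\,\mu^{2+n+2j}e^{-a_k\mu^2/2},
\end{equation}
where $d_{nj}(a)=[u^{-j-1}]\,w(u-a)^n/j!$. These are polynomials in $a$, since
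$w'=z-w^2$ determines the Laurent series
\begin{equation}
w(u-a)=\frac1u-\frac a3u+\frac14u^2-\frac{a^2}{45}u^3+\cdots .
\end{equation}
Cauchy's estimate on $|u|=r_k$ gives
$|d_{nj}(a_k)|\le r_k^{j+1}(C\sqrt{a_k})^n/j!$. Also $r_k\le\min(1,a_k/8)$. For
$\re\lambda>0$, the moduli of the terms of (\ref{qres}) with a given $k$
therefore sum to at most
\begin{equation}
|\mu|^2\exp\Big(\frac{a_k|\mu|^2}{16}+C\ell|\mu|\sqrt{a_k}-\frac{a_k|\mu|^2}4\Big)
\le|\mu|^2e^{4C^2\ell^2-a_k|\mu|^2/8}.
\end{equation}
This is summable in $k$ and integrable on the line $\re\lambda=1$. The argument
following (\ref{major}) then yields, for all $A,\ell>0$, the absolutely
convergent series
\begin{equation}\label{q}
\boxed{\;P(A|\ell)=\sqrt{\frac\pi2}\,e^{\ell^2/2}
\sum_{k=1}^\infty\sum_{n=1}^\infty\sum_{j=0}^{n-1}
\frac{\ell^{n-1}}{n!\,2^j}\,d_{nj}(a_k)\,F_{2+n+2j}(A,a_k).\;}
\end{equation}
The summand for a given $k$ begins with
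$F_3+\frac\ell4F_6+\frac{\ell^2}6(\frac18F_9-a_kF_5)$. By (\ref{FAiry}), every
term is expressed through $\Ai$ and $\Ai'$. At $\ell=0$ we recover Tak\'acs'
formula for the Airy distribution.

\subsection{Small areas}

Fix $h$, let $A\to0$, and put $\alpha=\alpha_1$ and $\mu_*=2\alpha/(3A)$. We
invert (\ref{spec}) on the line $\mu^3=\mu_*^3(1+3iy/\mu_*)$, on which
$d\lambda=\frac32i\mu_*^2dy$. For fixed $y$ we have
$\mu=\mu_*+iy+O(1/\mu_*)$. By (\ref{zser}), the exponent of the first level is
\begin{equation}
\lambda A+\frac{\mu^2}2(\zeta_1-\alpha)
=-\frac{2\alpha^3}{27A^2}-\frac h{3A}+\frac{h^2}{4\alpha^3}
-\frac{\alpha y^2}2-\frac{ihy}{2\alpha}+o(1).
\end{equation}

To pass to the limit under the integral, note that $\re(1+iu)^{2/3}-1$ is
positive for real $u\neq0$ and comparable to $\min(u^2,|u|^{2/3})$. Hence, for
$\mu_*\ge1$,
\begin{equation}
\re\mu^2-\mu_*^2\ge C^{-1}\min(y^2,|y|^{2/3}),\qquad
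|\mu-\mu_*|^2\le C(\re\mu^2-\mu_*^2).
\end{equation}
Together with $\mu^2\zeta_1=-h\mu/\alpha+O(1)$, these bounds give dominated
convergence. By (\ref{zbound}), the levels $k\ge2$ together are smaller by a
factor $O(e^{-(\alpha_2-\alpha_1)\re\mu^2/4})$. The Gaussian integral now gives
\begin{equation}\label{left}
Q^E_h(A)\sim\frac29\sqrt{\frac2\pi}\,\frac{\alpha_1^{3/2}}{A^3}\,e^{-\Phi},\qquad
Q^M_h(A)\sim\frac13\sqrt{\frac2\pi}\,\frac{b_1\alpha_1^{1/2}}{A^2}\,e^{-\Phi},
\end{equation}
with
\begin{equation}
\Phi=\frac{2\alpha_1^3}{27A^2}+\frac h{3A}-\frac{h^2}{8\alpha_1^3}.
\end{equation}
So for every finite $h$ the left tail is governed by the first zero of $\Ai'$.
The shifted Dirichlet laws that \cite{Raj} finds for large $h$ involve the
zeros of $\Ai$, and cannot hold uniformly as $A\to0$.

\subsection{Large areas}

A large area is produced by one long piece of the path, and we use this to
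obtain a result uniform in $h$. The input is \cite[Theorems 1.1 and 1.4]{JL}.
It states that the continuous area densities of the ordinary excursion and
meander satisfy $f(y)\sim\kappa y^{r+1}e^{-cy^2}$ as $y\to\infty$, with
\begin{equation}\label{JLin}
(r,c,\kappa)=\big(1,6,72\sqrt{6/\pi}\big)\ \text{for }E,\qquad
(r,c,\kappa)=\big(0,\tfrac32,3\sqrt3\big)\ \text{for }M .
\end{equation}
Both densities are bounded \cite{Takacs}. We treat the two cases together and
put $v=\sqrt{6c}\,A$. Thus $v=6A$ for $E$ and $v=3A$ for $M$.

\paragraph{Conditioning on the zeros.}
The zeros of the path cut $[0,1]$ into intervals of lengths
$\tau=\tau_1\ge\tau_2\ge\cdots$. Put $\sigma=1-\tau$. Given the zero set, which
determines $L_1$, the area is $\sum_i\tau_i^{3/2}Y_i$ with independent $Y_i$.
Each $Y_i$ is an ordinary excursion area, except that in case $M$ the last
interval carries a meander area \cite[Ch.~XII]{RY}. We call a configuration
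\emph{irregular} if we are in case $M$ and the longest interval is not the last
one. All other configurations are \emph{regular}.

An excursion can be written as $|\mathbf b(t)|$, and a meander as
$|\mathbf b(t)+t|\mathbf n|\mathbf e|$. Here $\mathbf b$ is a three dimensional
Brownian bridge, $\mathbf n$ is an independent standard Gaussian vector in the
plane, and $\mathbf e$ is a unit vector. As functions of these Gaussian
variables, the two areas are Lipschitz in the Cameron--Martin norm, with
squared constants $s=1/12$ and $s=1/12+1/4=1/3$. Their means, $\sqrt{\pi/8}$
and $\frac34\sqrt{\pi/2}$, are less than one. Gaussian concentration
\cite{Ledoux} therefore gives
\begin{equation}\label{conc}
\langle e^{\theta Y_i}\rangle\le e^{\theta+s_i\theta^2/2},\qquad\theta\ge0 .
\end{equation}
In both cases the constant in the exponent of (\ref{JLin}) equals $1/(2s)$.

Let $S=\sum_{i\ge2}\tau_i^{3/2}Y_i$, and let $f_1$ be the density of $Y_1$,
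with exponent $r_1$ in (\ref{JLin}). The conditional density of the area is
\begin{equation}
\chi(A)=\tau^{-3/2}\big\langle f_1\big((A-S)\tau^{-3/2}\big)\big\rangle .
\end{equation}

\paragraph{A bound for all configurations.}
Put $\rho=2c\sum_is_i\tau_i^3$ and $\theta=2cA/\rho$. For $y\ge0$, completing
the square gives
\[
f_1(y)\le C(1+y)^{r_1+1}e^{-\theta\tau^{3/2}y+s_1\theta^2\tau^3/2}.
\]
Combining this with (\ref{conc}) and $\sum_{i\ge2}\tau_i^{3/2}\le\sigma$, we
find for $A\ge1$
\begin{equation}\label{chi1}
\chi(A)\le CA^{r_1+1}\tau^{-9/2}\exp\Big(-\frac c\rho\,(A^2-2A\sigma)\Big).
\end{equation}

We always have $\rho\le\sum_i\tau_i^3\le\min(\tau^3+\sigma^3,\tau^2)$. There
are three cases to consider.
\begin{itemize}
\item If $\sigma\ge1/2$, then $(1+3\sigma)\rho\le(1+3\sigma)\tau^2\le5/8$.
\item If $\sigma\le1/2$, then
$1-(1+3\sigma)\rho\ge3\sigma^2(2-3\sigma)\ge3\sigma^2/2$.
\item If $\sigma\le1/2$ and the configuration is irregular, then
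$\rho\le\tau^3/4+\sigma^3\le1/4$, so again $(1+3\sigma)\rho\le5/8$.
\end{itemize}
Set $x=A\sigma$ for regular configurations and $x=A$ for irregular ones. In
every case $A^2(1-(1+3\sigma)\rho)\ge3x^2/8$. The exponent in (\ref{chi1}) is
therefore at most
\begin{equation}
-cA^2-\frac{v^2\sigma}2-\frac c\rho\Big(\frac{3x^2}8-2x\Big).
\end{equation}

Take $A\ge96$. If $x\ge48$, the last term is at most $-x^2/(2\tau^2)$. This
absorbs the negative powers of $\tau$, and also the extra power of $A$ in the
irregular case. If $x<48$, the configuration is regular, $\tau>1/2$ and
$\rho\ge1/8$, so the last term is bounded. Hence
\begin{equation}\label{chi2}
\tau^{-3/2}\chi(A)\le CA^{r+1}\exp\Big(-cA^2-\frac{v^2\sigma}2-\frac{x^2}4\Big),
\qquad x\ge\frac{v\sigma}6 .
\end{equation}

\paragraph{The dominant configurations.}
Consider a regular configuration with $v\sigma$ bounded. Then
$\langle AS\rangle\le A\sigma^{3/2}\to0$, and by (\ref{conc}) each exponential
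moment of $AS$ stays bounded. The ratio
$f((A-S)\tau^{-3/2})/f(A\tau^{-3/2})$ tends to one in probability and is at
most $Ce^{2cAS/\tau^3}$. Its mean thus tends to one. Since
$\tau^{-3}=1+3\sigma+6\sigma^2+O(\sigma^3)$, we obtain, uniformly in the other
lengths,
\begin{equation}\label{chi3}
\chi(A)=\kappa A^{r+1}\exp\Big(-cA^2-\frac{v^2\sigma}2-v^2\sigma^2\Big)(1+o(1)).
\end{equation}

\paragraph{Averaging over the zeros.}
The complete excursions form a Poisson process in local time, with length
intensity $(2\pi\tau^3)^{-1/2}d\tau$. Their total length at local time $\ell$
has density $p_\ell(\sigma)=\ell(2\pi\sigma^3)^{-1/2}e^{-\ell^2/2\sigma}$
\cite[Ch.~XII]{RY}. We now remove the longest interval from the path.

For regular configurations at $h=0$, the Palm formula in case $E$ and the last
zero decomposition in case $M$ bound the unnormalized joint density of
$(\ell,\sigma)$ by
\begin{equation}\label{palm}
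\sqrt{2/\pi}\;\ell^r\,\tau^{-r-1/2}\,p_\ell(\sigma).
\end{equation}
There is equality for $\sigma<1/2$, since the removed interval is then
automatically the longest. For irregular configurations, what remains is a free
path of duration $\sigma$ and local time $\ell$. The bound is then
\[
\ell(2\pi\tau^3)^{-1/2}\sqrt{2/\pi\sigma}\,e^{-\ell^2/2\sigma}
\le\sqrt{2/\pi}\,\tau^{-3/2}p_\ell(\sigma).
\]

The function $p_\ell(\sigma)e^{v\ell-v^2\sigma/2}$ is the density of the time
$\Theta$ at which $W_t+vt$ first reaches $\ell$. By (\ref{chi2})--(\ref{palm}),
the joint density of area and local time at $h=0$ is therefore
\begin{equation}\label{joint}
\sqrt{2/\pi}\,\kappa A^{r+1}e^{-cA^2}\,\ell^re^{-v\ell}\,
\langle G_{A,\ell}(\Theta)\rangle ,
\end{equation}
where, uniformly in $\ell$,
\[
0\le G_{A,\ell}(\sigma)\le Ce^{-(v\sigma)^2/144},\qquad
G_{A,\ell}(\sigma)=e^{-(v\sigma)^2}+o(1)\ \text{ for bounded }v\sigma .
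\]
The variable $v\Theta$ has mean $\ell$ and variance $\ell/v$. Hence
$\langle G\rangle\to e^{-\ell^2}$ uniformly for bounded $\ell$. Moreover
$v\Theta\le\ell/2$ forces $\max_{t\le\ell/2v}W_t\ge\ell/2$, an event of
probability at most $e^{-v\ell/4}$. For all $\ell$ this gives
\begin{equation}\label{dom}
\langle G\rangle\le C\big(e^{-\ell^2/576}+e^{-v\ell/4}\big).
\end{equation}

It remains to integrate (\ref{joint}) against $e^{-h\ell}$. Put $\delta=h+v$
and
\begin{equation}
J_r(\delta)=\int_0^\infty\ell^re^{-\delta\ell-\ell^2}d\ell .
\end{equation}
Fix $\delta_0\ge0$, and let $\delta\ge-\delta_0$ and $v\ge4(\delta_0+1)$. For
any fixed $\ell_0\ge1$, replacing $\langle G\rangle$ by $e^{-\ell^2}$ on
$\ell\le\ell_0$ makes a relative error $o(1)$. By (\ref{dom}), the range
$\ell>\ell_0$ contributes at most
\[
Ce^{-(\delta+\delta_0)}\int_{\ell_0}^\infty\ell^r
\big(e^{\delta_0\ell-\ell^2/576}+e^{-\ell}\big)d\ell ,
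\]
while $J_r(\delta)\ge e^{-(\delta+\delta_0)}\int_0^1\ell^re^{-\ell^2}d\ell$.
The ratio tends to zero as $\ell_0\to\infty$, uniformly in $\delta$. These
estimates hold for almost every $A$, and by continuity for every $A$.

We have proved that, as $A\to\infty$,
\begin{align}
P^E_h(A)&\sim\frac{144\sqrt3}{\pi Z^E_h}\,A^2e^{-6A^2}J_1(h+6A)
&&\text{uniformly in }h\ge-6A-\delta_0,\label{rightE}\\
P^M_h(A)&\sim\frac{3\sqrt6}{\sqrt\pi Z^M_h}\,Ae^{-3A^2/2}J_0(h+3A)
&&\text{uniformly in }h\ge-3A-\delta_0.\label{rightM}
\end{align}
Equation (\ref{joint}) also gives, uniformly for $\ell$ in compact subsets of
$(0,\infty)$,
\begin{equation}\label{rightl}
P(A|\ell)\sim72\sqrt{6/\pi}\;A^2\exp\big(-6A^2-6A\ell-\ell^2/2\big).
\end{equation}

For large $\delta$ we have $J_r(\delta)\sim\delta^{-r-1}$. At $h=0$, equations
(\ref{rightE}) and (\ref{rightM}) then reduce to Tolmatz's tails
$2\sqrt{6/\pi}\,e^{-6A^2}$ and $\sqrt{6/\pi}\,e^{-3A^2/2}$. As $h\to\infty$
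they reduce to (\ref{JLin}). The two sets of prefactors are thus limits of one
formula, in which each pinned end of the path contributes a factor $1/(h+v)$.
This factor would diverge at the critical attraction $h=-v$, and $J_r$
describes how the divergence is rounded.

\subsection{Some applications}

The first application is to hashing with linear probing. Suppose that a table
of size $m$ has $(\ell+o(1))\sqrt m$ empty cells. The total displacement
divided by $m^{3/2}$ then converges in law to the area of the reflected bridge
with local time $\ell$ \cite{Hash,CL}. Equations (\ref{q}) and (\ref{rightl})
give the density and the right tail of this limit law.

The second application is to $N$ non-crossing walkers near an elastic wall, a
system suggested in \cite{Raj}. Let walker $i$ start and end at
$i\varepsilon$, and let $\varepsilon\to0$. By the Karlin--McGregor formula
\cite{KM}, the Laplace transform of the total area is
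$\det K_\lambda(i\varepsilon,j\varepsilon;1)/\det K_0(i\varepsilon,j\varepsilon;1)$.

Let $u(x,E)$ solve $Hu=Eu$ with $u(0)=1$ and $u'(0)=h$. If $\omega_\lambda$ is
the spectral measure, then
\[
K_\lambda(x,y;T)=\int u(x,E)u(y,E)e^{-TE}\omega_\lambda(dE).
\]
Volterra iteration gives $u=\sum_m(-2E)^mu_m(x)$, where
\[
u_m(x)=\frac{x^{2m}}{(2m)!}(1+O(x))\ \text{ for each }m,\qquad
|u_m(x)|\le\frac{C^{m+1}x^{2m}}{(2m)!}\ \text{ on }[0,1].
\]
The last bound lets us integrate termwise and apply the Cauchy--Binet formula.
The leading term comes from $m=0,\dots,N-1$. It equals a nonzero constant
independent of $\lambda$, times $\varepsilon^{2N(N-1)}D_N(\lambda)$, where
\begin{equation}
D_N(\lambda)=\det\Big[(-\partial_T)^{m+n}K_\lambda(0,0;T)\big|_{T=1}\Big]_{m,n=0}^{N-1}.
\end{equation}

As $\lambda\to0$, the kernel $K_\lambda(0,0;T)$ tends to
$T^{-1/2}Z^E_{h\sqrt T}$ for all $T>0$. By Vitali's theorem its $T$ derivatives
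converge too. Also $D_N(0)>0$, because $\omega_0$ has infinite support. The
total area therefore converges in law, and the limit has Laplace transform
$D_N(\lambda)/D_N(0)$.

Andr\'eief's identity and (\ref{norm}) show that $2^{N(N-1)}D_N(\lambda)$ has
the form (\ref{gen}). The index is $\mathbf k=(k_1<\dots<k_N)$, the power is
$p=N(2N-1)$, and
\begin{equation}
\beta_{\mathbf k}=\sum_i\alpha_{k_i},\qquad \xi_{\mathbf k}=\sum_i\zeta_{k_i},\qquad
R_{\mathbf k}=\prod_{i<i'}(z_{k_i}-z_{k_{i'}})^2\prod_i(-\zeta_{k_i}') .
\end{equation}
By (\ref{zbound}), $|\xi_{\mathbf k}|\le2N|g|\le2\beta_{\mathbf k}|g|$, and
$R_{\mathbf k}$ is bounded by a polynomial in $\beta_{\mathbf k}$. So
(\ref{hyp}) holds, and for every real $h$ the total area has the density
\begin{equation}
P^{(N)}_h(A)=\frac{2^{-N(N-1)}}{D_N(0)}\sum_{\mathbf k}\sum_{n=0}^\infty\sum_{j=0}^n
\frac{h^n}{2^j}\,R_{\mathbf knj}\,F_{N(2N-1)+2j-n}(A,\beta_{\mathbf k}).
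\end{equation}
The term $n=0$ corresponds to the reflecting case of \cite{PB}.

\section{The area of the bridge with a general point defect}

We now consider $\int_0^1|x(t)|dt$ for a bridge from $0^+$ to $0^+$ on the line
with a defect at the origin. Some special defects were treated in \cite{Raj}.
The general one can be reduced to the half line by the diagonalization of
Tsutsui, F\"ul\"op and Cheon \cite{TFC}.

For $x>0$ put $\Psi(x)=(\psi(x),\psi(-x))^T$. The self adjoint boundary
conditions are
\begin{equation}
(U-1)\Psi(0)+i(U+1)\Psi'(0)=0,\qquad U\in U(2).
\end{equation}
Let $U$ have eigenvalues $e^{i\theta_\pm}$ and orthonormal eigenvectors
$e_\pm$. The potential $\lambda|x|$ acts on $\Psi$ as a scalar. The components
along $e_\pm$ therefore decouple into Robin problems with
$h_\pm=-\tan(\theta_\pm/2)$. If $\pi_\pm$ is the squared modulus of the first
entry of $e_\pm$, the propagator from $0^+$ to $0^+$ is the Laplace transform
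of
\begin{equation}\label{mix}
Q(A)=\pi_+Q^E_{h_+}(A)+\pi_-Q^E_{h_-}(A).
\end{equation}
A Dirichlet channel, $\theta_\pm=\pi$, contributes zero. Whenever $Q\not\equiv0$,
the area density is thus a mixture of at most two of the densities (\ref{QE}),
with weights proportional to $\pi_\pm Z^E_{h_\pm}$.

In the parametrization of \cite{Raj}, whose letters we use in this section
only, the conditions invariant under time reversal are
\[
\psi'_+=-\alpha\psi'_--\beta\psi_-,\qquad \psi_+=-\delta\psi'_--\gamma\psi_-,
\qquad\alpha\gamma-\beta\delta=1 .
\]
For $\delta\ne0$ they read
$\Psi'(0)=\delta^{-1}\big(\begin{smallmatrix}\alpha&1\\1&\gamma\end{smallmatrix}\big)\Psi(0)$.
With $\Delta=\sqrt{(\alpha-\gamma)^2+4}$ this gives
\begin{equation}
h_\pm=\frac{\alpha+\gamma\pm\Delta}{2\delta},\qquad
\pi_\pm=\frac12\Big(1\pm\frac{\alpha-\gamma}\Delta\Big).
\end{equation}
For $\delta=0$ the vector $\Psi(0)$ is proportional to $(\gamma,-1)^T$. The
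orthogonal channel is of Dirichlet type, and the remaining one has
\begin{equation}
h_+=\frac{\beta\gamma}{1+\gamma^2},\qquad \pi_+=\frac{\gamma^2}{1+\gamma^2}.
\end{equation}
The choice $\alpha=\gamma=-1$ recovers the parameters $\eta=\pi\delta$ and
$\eta=4\pi/\beta$ of \cite{Raj}.

\section{Conclusion and discussion}

We obtained the area densities of the elastic excursion and meander for every
real Robin parameter. The eigenvalue equation never has to be solved in closed
form. The inversion needs only the Taylor series of the levels on one common
disc, and these series follow from a first order differential equation. The
same method gave the density at fixed local time, the density for $N$
non-crossing walkers and the density for any point defect. We also found both
tails. The right tail joins the known reflecting and absorbing results and
reaches a critical attractive wall.

Some questions remain. The series converge for all $h$, but the bound
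(\ref{err}) is useful only for orders above a multiple of $|h|^3A$, so a
representation adapted to large $|h|$ would be valuable. Formulas
(\ref{rightE}) and (\ref{rightM}) cover every fixed $h$, but not the joint
limit $h+v\to-\infty$. There we expect the path to spend a finite fraction of
its time bound to the wall, but we have not proved this. It would also be
interesting to find the uniform right tail for $N$ walkers.

\end{document}
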